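# Long-range $L_e-L_\mu$ forces and the neutronization burst of an O-Ne-Mg supernova

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ultralight $L_e-L_\mu$ gauge boson generates a potential that is far larger inside a collapsing star than at the Earth. We show that the neutronization burst can measure this inner potential. In the Standard Model, flavour conversion at the steep edge of an O-Ne-Mg core is non-adiabatic, which enhances the $\nu_e$ signal. The long-range potential of the core removes this enhancement. For an exponential density layer we prove a three-flavour bound on the level-crossing probability that holds for every neutrino energy and CP phase. Combined with the standard treatment of collective effects, it gives DUNE a 90% C.L. sensitivity of $g'_e\simeq8\times10^{-28}$ (inverted ordering) or $2.6\times10^{-27}$ (normal ordering) for a supernova at 10 kpc. For mediator masses from $10^{-17}$ to $3\times10^{-13}$ eV, this forecast lies below the present oscillation limits by factors of about 12–100 and 4–30, respectively. It also surpasses the recent forecast for Betelgeuse.

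## 1 Introduction and motivation

Neutrino oscillations respond to extremely small differences in energy between flavours, and are therefore good probes of feeble new forces. Supernova (SN) neutrinos extend such tests to matter far denser than any in the solar system. The neutronization burst is the simplest part of their signal. It consists mostly of $\nu_e$, and adiabatic propagation delivers it as $\nu_3$ for the normal mass ordering (NMO) and as $\nu_2$ for the inverted ordering (IMO) [1].

A gauged $L_e-L_\mu$ symmetry with an ultralight boson gives rise to a flavour-dependent long-range interaction (LRI). It has been constrained with atmospheric [2] and solar [3] neutrinos, in a global fit [4], and with IceCube DeepCore [5, 6]. Forecasts exist for long-baseline experiments [7]. Recently, Dighe, Sahoo and Sen [8] showed that the potential at the Earth changes the $\nu_e$ content of the neutronization burst. For a collapse of Betelgeuse, at 168 pc, they found that DUNE would improve on the DeepCore limit in IMO, but not in NMO.

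In that analysis the potential inside the star drops out, because the propagation there is adiabatic with or without it. This is not so for stars with O-Ne-Mg cores, whose steep density profiles make the standard conversion non-adiabatic [9–12]. We show that the LRI potential of such a core restores adiabaticity, and that this happens at couplings too small to have any effect at the Earth.

Two earlier ideas are related to ours. The solar bounds [3] also use the potential inside a star, although there it acts on the mixing at the production point. Bento noted that a Goldstone field sourced by flavour conversion can make SN transitions more adiabatic [13]. What is new here is the effect of the core's gauge potential on the level crossing, the bound (3.4), and the resulting sensitivity.

Section 2 gives the potential, and section 3 derives its effect on the burst. Section 4 computes the DUNE signal, section 5 presents the sensitivity and its limitations, and section 6 concludes. All our numbers follow from the closed formulae below and the cited inputs. We ran no simulation.

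## 2 The long-range leptonic potential of the core

We use the static Hamiltonian of refs. [2–8],

$$
H=K+V'Q+V_{cc}\,|e\rangle\langle e|,\qquad K=\Delta_{21}|\nu_2\rangle\langle\nu_2|+\Delta_{31}|\nu_3\rangle\langle\nu_3| . \tag{2.1}
$$

Here $\Delta_{j1}=\Delta m^2_{j1}/2E$, $V_{cc}=\sqrt2G_Fn_e$, and $Q={\rm diag}(1,-1,0)$ in the flavour basis. As in ref. [8], we take $\theta_{12}=34.5^\circ$, $\theta_{13}=8.5^\circ$, $\theta_{23}=45^\circ$, $\Delta m^2_{21}=7.5\times10^{-5}\,{\rm eV}^2$ and $|\Delta m^2_{31}|=2.5\times10^{-3}\,{\rm eV}^2$. Thus $|U_{ej}|^2=(0.664,\,0.314,\,0.022)$. The phase $\delta$ is arbitrary.

Each unit of electron number at distance $s$ contributes $g_e'^2e^{-s/\lambda}/4\pi s$ to $V'$, where $\lambda=1/m_{Z'}$. Seen from outside, a shell of radius $r'$ acts as a point charge enhanced by $\sinh(r'/\lambda)/(r'/\lambda)\ge1$. Exterior shells contribute positively. Therefore

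$$
V'(r)\ \ge\ \frac{g_e'^2N_e}{4\pi r}\,e^{-r/\lambda}, \tag{2.2}
$$

where $N_e$ is the enclosed electron number.

An O-Ne-Mg core of $1.37\,M_\odot$ initially carries $8\times10^{56}$ units. About $2\times10^{56}$ have escaped by the end of the burst, so we take $N_e=6\times10^{56}$. At $r=1200$ km and for $\lambda\gg r$, this gives $V'\ge7.8\times10^{42}\,g_e'^2$ eV. The Earth produces only $4.3\times10^{36}\,g_e'^2$ eV at its surface.

## 3 Probing the LRI inside the supernova

### 3.1 The neutronization burst of an O-Ne-Mg core

We adopt the SN model of Dasgupta, Dighe, Mirizzi and Raffelt [10]. Near the resonances $V_{cc}\propto r^{-a}$ with $a=50$, so the local scale height is $h=r/a$. The H and L crossings lie at 1089 and 1166 km, with $h_H=21.8$ km and $h_L=23.3$ km.

The flavour-blind part of the flux does not oscillate, so we follow only the $\nu_e$ excess. We describe its spectrum by $x^4e^{-x}/24$, with $x=E/(2.2\ {\rm MeV})$. This has the mean energy of ref. [10], 11 MeV, and nearly the same width.

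Neutrino self-interactions synchronize the crossings at the effective energy $\bar E=\langle1/E\rangle^{-1}=8.8$ MeV. There $|\Delta_{31}|=0.720\ {\rm km}^{-1}$ and $\Delta_{21}=0.0216\ {\rm km}^{-1}$. With standard interactions (SMI), the jump probabilities are given by [10, 14]

$$
P=\frac{e^{2\pi h\Delta\cos^2\theta}-1}{e^{2\pi h\Delta}-1}. \tag{3.1}
$$

For our mixing parameters, $P_H=0.116$ and $P_L=0.334$. The fractions $f_j$ of the burst in the mass states $\nu_j$ are then

$$
\begin{aligned}
\text{NMO:}&\quad f_1=P_HP_L=0.039,\qquad f_1+f_2=P_H=0.116,\\
\text{IMO:}&\quad f_1=P_L=0.334,\qquad f_2=1-f_1 .
\end{aligned} \tag{3.2}
$$

Farther out, self-interactions conserve these fractions but sort them in energy, placing the lighter states at the higher energies [9, 10]. The neutrinos that jumped thus end up where the argon cross section is largest.

### 3.2 Level crossing in the $L_e-L_\mu$ framework

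The LRI potential changes by only a few per cent over one scale height. We therefore consider

$$
i\,\frac{d\psi}{dr}=\big[H_0+V_0e^{-r/h}|e\rangle\langle e|\big]\psi,\qquad H_0=K+V'Q, \tag{3.3}
$$

with constant $V'\ge0$ and with $\psi=\nu_e$ at high density. Let $P_{\rm hop}$ be the probability that the neutrino does not end in the highest eigenstate of $H_0$. We shall prove that, **for every energy, every $\delta$ and every $V'\geq 0$**,

$$
P_{\rm hop}\le e^{-2\pi c\,hV'},\qquad c=\begin{cases}1&\text{IMO},\\ 0.1&\text{NMO}.\end{cases} \tag{3.4}
$$

The proof first expresses $P_{\rm hop}$ through eigenvalues, and then bounds the one eigenvalue difference that matters.

**The jump probability.** The exponential profile is known to be solvable for two [14] and three [15] flavours. We repeat the solution because we need it for a general $H_0$.

Let $\Omega_+\ge\Omega_0\ge\Omega_-$ be the eigenvalues of $H_0$, and let $b_+\ge b_-$ be those of its $\mu\tau$ block $B$. Define

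$$
p_1=h(\Omega_+-b_+),\quad q_1=h(\Omega_+-\Omega_0),\quad p_2=h(\Omega_+-b_-),\quad q_2=h(\Omega_+-\Omega_-).
$$

Cauchy interlacing gives $0\le p_1\le q_1\le p_2\le q_2$. We assume strict inequalities, since the degenerate cases follow by continuity.

Put $w=hV_{cc}(r)$. The solution that ends in the highest eigenstate is $\psi=\sum_{n\ge0}C_nw^{n+ih\Omega_+}$, where $C_0$ is the normalized eigenvector and

$$
(\Omega_+-in/h-H_0)\,C_n=h^{-1}|e\rangle\langle e|C_{n-1}\rangle .
$$

By Cramer's rule,

$$
\langle e|(z-H_0)^{-1}|e\rangle=\frac{(z-b_+)(z-b_-)}{(z-\Omega_+)(z-\Omega_0)(z-\Omega_-)} .
$$

The residue at $\Omega_+$ gives $|\langle e|C_0\rangle|^2=p_1p_2/q_1q_2$. The value at $z=\Omega_+-in/h$ gives

$$
\frac{\langle e|C_n\rangle}{\langle e|C_{n-1}\rangle}=\frac{i\,(n+ip_1)(n+ip_2)}{n\,(n+iq_1)(n+iq_2)} .
$$

Hence

$$
\psi_e=\langle e|C_0\rangle\,w^{ih\Omega_+}\,{}_2F_2(1+ip_1,1+ip_2;\,1+iq_1,1+iq_2;\,iw).
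$$

As $w\to\infty$, the algebraic terms in the expansion of this function vanish. Its exponential term is [16]

$$
e^{iw}\prod_{k=1,2}\frac{\Gamma(1+iq_k)}{\Gamma(1+ip_k)}\,(iw)^{i(p_k-q_k)} .
$$

By unitarity, the limit of $|\psi_e|^2$ is $1-P_{\rm hop}$. Using $|\Gamma(1+it)|^2=\pi t/\sinh\pi t$, we obtain

$$
1-P_{\rm hop}=\frac{(1-e^{-2\pi p_1})(1-e^{-2\pi p_2})}{(1-e^{-2\pi q_1})(1-e^{-2\pi q_2})}\ \ge\ 1-e^{-2\pi p_1}, \tag{3.5}
$$

where the inequality uses $p_2\ge q_1$. It remains to show that $\Omega_+-b_+\ge cV'$.

**A variational inequality.** Let $u$ be the normalized eigenvector of $B$ with eigenvalue $b_+$. Let $\mathcal R$ be a reflection for which $\mathcal Ru$ and $u$ have the same expectation value of $K$. With $\mathcal Ru$ as a trial state,

$$
\Omega_+-b_+\ \ge\ V'\,\langle u|\mathcal RQ\mathcal R-Q|u\rangle . \tag{3.6}
$$

The vacuum term has cancelled, which is why the result is uniform in energy.

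We use the basis $e$, $A=(\nu_\mu-\nu_\tau)/\sqrt2$, $S=(\nu_\mu+\nu_\tau)/\sqrt2$, in which

$$
\nu_2=(s_{12}c_{13},\ c_{12},\ -s_{12}s_{13}e^{i\delta}),\qquad \nu_3=(s_{13}e^{-i\delta},\ 0,\ c_{13}).
$$

**Inverted ordering.** Choose units with $\Delta_{21}=1$, so that $\Delta_{31}=-100/3$. Then

$$
(H_0)_{ee}=V'-0.415,\quad B_{AA}=0.679-\tfrac12V',\quad B_{AA}-B_{SS}=33.28,\quad |B_{AS}|\le\tfrac12V'+0.069 .
$$

Suppose first that $V'\ge2.4$. The eigenvalue $b_+$ cannot increase with $V'$, because $Q\le0$ on the $\mu\tau$ block. At $V'=2.4$,

$$
b_+\le B_{AA}+\frac{|B_{AS}|^2}{B_{AA}-B_{SS}}<-0.47 .
$$

Therefore $\Omega_+-b_+\ge(H_0)_{ee}-b_+\ge V'$.

Now suppose that $V'<2.4$. The angle $\beta$ between $u$ and $A$ satisfies $\sin\beta\le|B_{AS}|/(B_{AA}-B_{SS})<0.039$. Take $\mathcal R=1-2|\nu_2\rangle\langle\nu_2|$, which commutes with $K$. Then

$$
\langle A|\mathcal RQ\mathcal R-Q|A\rangle=c_{13}^2\sin^22\theta_{12}-\tfrac12\big|\cos2\theta_{12}-s_{13}e^{i\delta}\sin2\theta_{12}\big|^2+\tfrac12\ \ge\ 1.22 .
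$$

The spectrum of $\mathcal RQ\mathcal R-Q$ has width at most 4. Replacing $A$ by $u$ thus changes the expectation value by at most $4\sin\beta<0.16$. Eq. (3.6) again gives $\Omega_+-b_+\ge V'$.

**Normal ordering.** Choose units with $\Delta_{31}=1$, so that $\Delta_{21}=0.03$. Write $u=S\cos\beta+Ae^{i\varphi}\sin\beta$ and $t=\tan\beta$. Since $B_{SS}>B_{AA}$, we have $0\le t\le1$.

Let $\tilde K$ be the compression of $K$ to the plane spanned by $e$ and $u$, and let $D$ be the difference of its two eigenvalues. In this plane, $\mathcal R=(2\tilde K-{\rm tr}\,\tilde K)/D$ is a reflection commuting with $\tilde K$, and $Q$ compresses to ${\rm diag}(1,-|u_\mu|^2)$. Eq. (3.6) becomes

$$
\frac{\Omega_+-b_+}{V'}\ge(1+|u_\mu|^2)\,\frac{4|K_{eu}|^2}{D^2}. \tag{3.7}
$$

The three factors obey

$$
\begin{aligned}
1+|u_\mu|^2&\ge\tfrac12(3-\sin2\beta)=\tfrac12\cos^2\!\beta\,(3-2t+3t^2),\\
|K_{eu}|&\ge c_{13}\cos\beta\,\big[s_{13}(1-0.03s_{12}^2)-0.03s_{12}c_{12}t\big]\ge\cos\beta\,(0.1447-0.0139t),\\
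D&\le1-0.97c_{13}^2\sin^2\!\beta\le\cos^2\!\beta\,(1+0.052t^2).
\end{aligned}
$$

The last line follows from $0\le K\le0.03+0.97|\nu_3\rangle\langle\nu_3|$. Together they give

$$
\frac{\Omega_+-b_+}{V'}\ge\frac{2(3-2t+3t^2)(0.1447-0.0139t)^2}{(1+0.052t^2)^2}. \tag{3.8}
$$

For $t\le1/3$, the inequality $3-2t+3t^2\ge8/3$ shows that the right side exceeds 0.103. For $1/3\le t\le1$, convexity gives $\sqrt{3-2t+3t^2}\ge1.507+0.301t$. The right side is then at least 0.1 provided that

$$
(1.507+0.301t)(0.1447-0.0139t)-\sqrt{0.05}\,(1+0.052t^2)\ge0 .
$$

This expression is concave and is positive at both $t=1/3$ and $t=1$. This completes the proof of eq. (3.4).

### 3.3 The burst in the presence of the LRI

We insert $h=r/a$ and eq. (2.2) into eq. (3.4), and evaluate the Yukawa factor at $R=1200$ km, just outside both crossings:

$$
P_{\rm hop}\ \le\ \epsilon\equiv\exp\left[-\frac{c\,g_e'^2N_e}{2a}\,e^{-R/\lambda}\right]. \tag{3.9}
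$$

For $\lambda\gg R$, the star enters only through its electron number and its logarithmic density slope.

Because eq. (3.9) does not involve the energy, it is the same in the two limits of the neutrino self-interaction. Without self-interactions it holds for each energy. With full synchronization it holds at $\bar E$. We assume that it also applies between these limits.

A large $V'$ moves the resonance out into the Yukawa tail. For $\lambda\ge600$ km, the scale height there is $(1/r+1/\lambda)^{-1}\ge400$ km. The exponent $2\pi h\Delta\sin^2\theta$ of eq. (3.1) then exceeds 17 at $\bar E$ for both crossings. We therefore treat this region as adiabatic. Self-interactions in it may redistribute the levels in energy, but they preserve the level fractions.

At the Earth, the DeepCore limit restricts $V'$ to about $10^{-14}$ eV or less [6]. This changes the $|U_{ej}|^2$ at the per cent level at most, so we use their vacuum values.

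## 4 Sensitivity to long-range interactions with DUNE

We count $\nu_e+{}^{40}{\rm Ar}\to e^-+{}^{40}{\rm K}^*$ events in 40 kt of argon, with the threshold $E_0=5.25$ MeV of ref. [8]. We approximate the allowed cross section by

$$
\sigma=2.3\times10^{-43}\,{\rm cm}^2\,\big[(E-E_0)/{\rm MeV}\big]^2 .
$$

This corresponds to a total transition strength of about 9.5 [17] and a Coulomb factor of 1.5. For our spectrum, $\langle\sigma\rangle=1.3\times10^{-41}\,{\rm cm}^2$. Without oscillations, a burst of $1.5\times10^{56}$ neutrinos at distance $d$ would give

$$
N_0\simeq100\,(10\ {\rm kpc}/d)^2 \tag{4.1}
$$

events. With oscillations the count is $N=N_0(\bar P+b)$, where $\bar P$ is the event-weighted survival probability. The term $b$ is the contribution of the flavour-blind flux, for which we take the benchmark value 0.1. We use only the total count, so the energy resolution does not enter.

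Let $W(p)$ be the share of $N_0$ produced by the most energetic fraction $p$ of the neutrinos. Define $G_n(x)=e^{-x}\sum_{k=0}^nx^k/k!$ and $x_0=E_0/(2.2\ {\rm MeV})=2.386$. Integration gives

$$
p=G_4(x),\qquad W=\frac{30\,G_6(x)-10\,x_0G_5(x)+x_0^2\,G_4(x)}{11.79}. \tag{4.2}
$$

**Table 1.** Values of the function $W$.

| $p$ | 0.01 | 0.02 | 0.039 | 0.116 | 0.334 |
|---|---|---|---|---|---|
| $x$ | 11.60 | 10.58 | 9.56 | 7.73 | 5.65 |
| $W$ | 0.097 | 0.161 | 0.253 | 0.500 | 0.828 |

For SMI, eq. (3.2) and the sorting in energy give

$$
\begin{aligned}
\bar P^{\rm SMI}_{\rm NMO}&=0.022+0.292\,W(0.116)+0.350\,W(0.039)=0.257,\\
\bar P^{\rm SMI}_{\rm IMO}&=0.314+0.350\,W(0.334)=0.604 .
\end{aligned} \tag{4.3}
$$

For the LRI we need not know how the levels are distributed in energy. Since $\sigma$ increases with $E$, a fraction $\epsilon$ of the flux can account for at most $W(\epsilon)$ of $N_0$. Assigning to it the largest possible $\nu_e$ content, $|U_{e1}|^2$, we find

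$$
\bar P^{\rm LRI}_{\rm NMO}\le0.022+0.642\,W(\epsilon),\qquad \bar P^{\rm LRI}_{\rm IMO}\le0.314+0.350\,W(\epsilon). \tag{4.4}
$$

The signature of the LRI is thus a deficit of events.

## 5 Results and discussion

We follow the statistical setup of ref. [8]. The true count is the SMI prediction, and the ordering is the same in both hypotheses. The normalization uncertainties of 10%, 10% and 5% add in quadrature to 15%. Minimizing over the pulls gives

$$
\Delta\chi^2=\frac{(N^{\rm SMI}-N^{\rm LRI})^2}{N^{\rm SMI}+(0.15\,N^{\rm LRI})^2}. \tag{5.1}
$$

For $N^{\rm LRI}<N^{\rm SMI}$ this decreases with $N^{\rm LRI}$, so eq. (4.4) bounds it from below.

**Table 2.** Event counts and test statistic at $d=10$ kpc.

| Ordering | $\epsilon$ | $N^{\rm SMI}$ | Largest $N^{\rm LRI}$ | Smallest $\Delta\chi^2$ |
|---|---|---|---|---|
| NMO | 0.02 | 35.7 | 22.5 | 3.7 |
| NMO | 0.01 | 35.7 | 18.4 | 6.9 |
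| IMO | 0.02 | 70.4 | 47.0 | 4.6 |
| IMO | 0.01 | 70.4 | 44.8 | 5.7 |

For $\epsilon\le0.02$, both orderings exceed the 90% C.L. value of 2.71. By eq. (3.9), an observation that agrees with SMI would exclude

$$
g'_e\ \ge\ \sqrt{\frac{2a\ln50}{c\,N_e}}\;e^{R/2\lambda}
=\exp\!\left(\frac{m_{Z'}}{3.3\times10^{-13}\,{\rm eV}}\right)\times
\begin{cases}8.1\times10^{-28}&\text{IMO},\\ 2.6\times10^{-27}&\text{NMO},\end{cases} \tag{5.2}
$$

for $m_{Z'}\lesssim3\times10^{-13}$ eV. This is our main result.

The reach depends weakly on the inputs, because $\epsilon$ is exponential in $g_e'^2$. Requiring $\epsilon=0.01$ costs only 8% in the coupling. That choice keeps $\Delta\chi^2>2.71$ at 10 kpc if $b$ is doubled, and out to 8 kpc if $P_H$ is halved. The exclusion also covers test profiles shallower than the benchmark. Allowing test profiles four times steeper weakens it by a factor of two.

**Table 3.** Comparison with present limits on $g'_e$. The entry at $10^{-14}$ eV is our conversion of the path-averaged potential of about $10^{-14}$ eV probed in ref. [6].

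| $m_{Z'}$ (eV) | Present limit | This work, IMO | This work, NMO |
|---|---|---|---|
| $10^{-17}$–$10^{-15}$ | $\approx10^{-26}$ [4] | $8.1\times10^{-28}$ | $2.6\times10^{-27}$ |
| $10^{-14}$ | $\approx4\times10^{-26}$ [6] | $8.3\times10^{-28}$ | $2.6\times10^{-27}$ |
| $3.1\times10^{-13}$ | $\approx2\times10^{-25}$ [6] | $2.1\times10^{-27}$ | $6.6\times10^{-27}$ |

**Other forecasts.** In this mass range the Earth dominates the potential at a detector [6]. In its more favourable case, IMO, the method of ref. [8] measures a change $\delta P_{ee}/P_{ee}\simeq3c_{12}^2V'/\Delta_{21}$. Even with $10^6$ events near 20 MeV and no systematic errors, it would reach only $V'\simeq1.5\times10^{-15}$ eV, or $g'_e\simeq2\times10^{-26}$. Eq. (5.2) lies below this by factors of more than 20 (IMO) and 7 (NMO), with a source 60 times farther away. Long-baseline forecasts [7] reach potentials of $10^{-15}$–$10^{-14}$ eV, and even the lower value corresponds to $g'_e\simeq1.5\times10^{-26}$.

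**Other constraints.** Limits from the flavour of high-energy cosmic neutrinos [18] hold the potential constant along the path. They do not apply here, because the Earth's potential supplies a total phase of only about $10^{51}g_e'^2$. Below roughly $10^{-18}$ eV, cosmological limits on neutrino decay become stronger than eq. (5.2) [19], and we claim no improvement there. Black-hole superradiance disfavours parts of our mass range, subject to assumptions about the boson's self-interactions [20].

**Limitations.** Eq. (3.4) is exact for eq. (3.3). The step from it to eq. (5.2) is a forecast that rests on the following assumptions.

1. *The progenitor.* The core must have a steep edge. Electron-capture events are estimated to make up 0.6–8.5% of core collapses [21]. An observed enhancement sets the limit directly. A deficit would indicate an LRI only if the progenitor were identified independently.

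2. *Collective effects.* We use the synchronized crossing and adiabatic sorting of ref. [10]. Synchronization is good at the L crossing but marginal at the H crossing, so the NMO forecast is the less secure. Both hypotheses omit antineutrinos, the scattered neutrino halo, and the composition jump at the base of the hydrogen envelope, which affects low energies in NMO [9, 11]. We also omit Earth matter effects.

3. *The static $Z'$ field.* Flavour conversion violates $L_e-L_\mu$ and sources the longitudinal mode [13, 19], which we omit, as do refs. [2–8]. Its stationary potential for a conversion rate $\dot N$ is $g_e'^2\dot N/(2\pi m_{Z'}^2r^2)$ [13], with the same sign as $V'$. For the luminosity of ref. [10], $10^{53}$ erg/s, its ratio to $V'$ is at most $0.08(\lambda/R)^2e^{R/\lambda}$. This is below unity for $m_{Z'}\gtrsim6\times10^{-14}$ eV. At lower masses, eq. (5.2) is a statement about the standard Hamiltonian (2.1). Time-dependent emission of this mode, including stimulated emission [22], is also omitted and could modify the signal at large $g'_e/m_{Z'}$.

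## 6 Concluding remarks

The long-range potential of a collapsing core sets a floor under the $\nu_e$ potential, which suppresses level crossing at a steep density edge. We have proved that the crossing probability for an exponential layer is at most $e^{-2\pi c\,hV'}$, at all energies and in both mass orderings. For a star, this becomes a bound in terms of the coupling, the electron number and the density slope.

Within the standard long-range Hamiltonian, a few tens of DUNE events from an O-Ne-Mg supernova at 10 kpc would then test $g'_e\simeq8\times10^{-28}$ in IMO and $2.6\times10^{-27}$ in NMO. The normal ordering, for which the Betelgeuse forecast did not reach the existing limits, now goes beyond them as well. The natural next steps are a multi-angle calculation on current progenitor models and the inclusion of the longitudinal mode.
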